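# Halving the exponent in the Isolation Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber and Harris recently determined the exact worst-case probability that uniform weights in $[M]^n$ isolate an edge of a hypergraph. When $n\gg M\gg1$ it is $\exp(-(1+o(1))n/M)$. We show that other distributions on the same $M$ values do exponentially better. An explicit product distribution succeeds with probability at least $\bigl(1-1/(2M-O(\log M))\bigr)^n$ on every hypergraph whose edges have equal size. It does so on every hypergraph once a fixed constant is added to all weights. The exponent $n/2M$ is asymptotically optimal, even among correlated distributions. For arbitrary inclusion-free hypergraphs with arbitrary increasing objectives, we obtain the exponent $3n/4M$ and a strict improvement at every limiting ratio $n/M$. This disproves the final conjecture of Faber and Harris's original paper by an exponential factor.

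## 1. Introduction

Let $n,M\ge2$. An *instance* consists of a nonempty hypergraph $H\subseteq2^{[n]}$, offsets $b:H\to\mathbb R$, and strictly increasing functions $f_1,\dots,f_n:[M]\to\mathbb R$. A vector $w\in[M]^n$ gives an edge $e$ the cost
$$c_w(e)=b(e)+\sum_{i\in e}f_i(w_i),$$
and $w$ is *isolating* if exactly one edge has minimum cost. The problem is to choose a random $w$, knowing only $n$ and $M$, that is as likely as possible to be isolating.

An instance is *linear* if $f_i(m)=m$ for all $i,m$. It is *equicardinal* if all edges have the same size, as for perfect matchings, spanning trees, Hamilton cycles and $k$-cliques. The classical setting is linear with $b=0$; there one may assume that $H$ is inclusion-free.

### Previous results

For uniform $w$ in the classical setting, Mulmuley, Vazirani and Vazirani [MVV] proved success probability at least $1-n/M$, and Ta-Shma [T] proved $(1-1/M)^n$. Faber and Harris [FH1] showed that at least $2(M-1)^n-n\sum_{j=1}^{M-2}j^{n-1}$ vectors are isolating. They also proposed conditioning $w$ on having an entry equal to $1$. In their closing Problem 3, they conjectured that no other restriction on $w$ does better.

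In July 2026, Faber and Harris [FH2] determined both worst cases exactly, over all inclusion-free instances. For uniform and for conditioned weights, the probabilities are respectively
$$\frac n{M^n}\sum_{j=1}^{M-1}j^{n-1}\qquad\text{and}\qquad\frac{n(M-1)^{n-1}}{M^n-(M-1)^n}.\tag{1}$$
Both are attained by the $n$ singleton edges, an equicardinal linear instance. Both are $\Theta(n(1-1/M)^n)$ for fixed $M$. As $M\to\infty$ with $n/M\to\phi\in(0,\infty)$, both tend to
$$\frac{\phi}{\mathrm e^\phi-1}=1-\frac\phi2+\frac{\phi^2}{12}+O(\phi^3).\tag{2}$$
To my knowledge these are the best previous guarantees. Since they are exact, any improvement must change the distribution of $w$.

### New results

Put
$$d_m=\min(m,M+1-m),\qquad D=\sum_{m=1}^M\Bigl(2-\frac1{d_m}\Bigr).$$
Then $D>M$ for $M\ge3$. Also $D>2M-2\ln M-1$, because $\sum_m1/d_m\le2+\ln(M^2/4)$.

**Theorem 1.** Choose the $w_i$ independently with $\Pr(w_i=m)=(2-1/d_m)/D$. For every equicardinal linear instance, with arbitrary offsets,
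$$\Pr(w\text{ is isolating})\ge(1-1/D)^n.$$
The same bound holds for every hypergraph with $b=0$, if vertex $i$ is given weight $nM+w_i$.

This exceeds (1) by a factor exponential in $n$ for every fixed $M\ge3$. It replaces (2) by $\mathrm e^{-\phi/2}$, which is larger by the factor $\sinh(\phi/2)/(\phi/2)$. For $M=100$ and $n=1000$, the guarantee rises from about $0.00044$ to more than $0.0052$.

**Theorem 2.** Let $w$ have any distribution on $[M]^n$, and let $K\ge1$ be an integer. There is an equicardinal linear instance, with $b=0$ if $K=1$, for which
$$\Pr(w\text{ is isolating})\le\exp\Bigl(-\frac{\lfloor n/2\rfloor}{M+K-1}+\frac{1+\ln n}K\Bigr).$$
If the $w_i$ are i.i.d., there is such an instance with $b=0$ and success probability at most $(1-1/M)^{\lfloor n/2\rfloor}$.

**Corollary 3.** As $\min(n,M)\to\infty$, the best worst-case success probability for equicardinal linear instances, over all distributions on $[M]^n$, is
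$$\exp\Bigl(-(1+o(1))\frac n{2M}\Bigr).$$
This remains true with $b=0$, provided that $M=o(n/\log n)$ or that the weights are required to be i.i.d.

The next theorem covers every instance for which (1) was stated.

**Theorem 4.** Consider inclusion-free instances with arbitrary $b$ and $f_1,\dots,f_n$.

(a) Let $M\ge3$. Independent weights with probabilities proportional to $(1,8,\dots,8,1)$ are isolating with probability at least
$$\Bigl(1-\frac3{4M-7}\Bigr)^n.$$

(b) Let $M\to\infty$ and $n/M\to\phi\in(0,\infty)$. Independent weights with probabilities proportional to $\min(d_m,\lceil\sqrt M\,\rceil)$ are isolating with probability at least
$$\Bigl(\frac{\mathrm e^\phi-1}\phi-\frac{\phi^2}{24}\Bigr)^{-1}-o(1),$$
uniformly over instances.

Part (a) beats (1) exponentially for every fixed $M\ge8$. Part (b) beats (2) for every $\phi>0$. Its expansion $1-\phi/2+\phi^2/8+O(\phi^3)$ is optimal through second order, by Corollary 3.

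**Corollary 5.** Fix $M\ge8$. For all large $n$ there is a nonempty set $\mathcal X\subseteq[M]^n$ with the following property. For every inclusion-free instance with $b=0$ and $f_1=\dots=f_n$, the proportion of isolating vectors in $\mathcal X$ is at least $\frac14\bigl(1-\frac3{4M-7}\bigr)^n$.

Thus the conjecture in Problem 3 of [FH1] fails by an exponential factor.

I do not determine the optimal exponent for all inclusion-free instances. For $n\gg M\gg1$, the results above place the coefficient of $n/M$ between $1/2$ and $3/4$.

## 2. Proof of Theorem 1

We use the discrete Prékopa–Leindler inequality of Klartag and Lehec [KL, Theorem 1.4], in the form given in [HKS, Theorem 1.2].

**Discrete Prékopa–Leindler inequality.** If $F,G,U,V:\mathbb Z\to[0,\infty)$ satisfy
$$F(m)G(m')\le U\bigl(\lfloor\tfrac{m+m'}2\rfloor\bigr)\,V\bigl(\lceil\tfrac{m+m'}2\rceil\bigr)\quad\text{for all }m,m',$$
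then $(\sum F)(\sum G)\le(\sum U)(\sum V)$.

Call an integer random variable $X$ *log-concave* if its support is a finite interval and $q_m=\Pr(X=m)$ satisfies $q_m^2\ge q_{m-1}q_{m+1}$. Then
$$q_mq_{m'}\le q_{\lfloor s/2\rfloor}q_{\lceil s/2\rceil},\qquad s=m+m'.\tag3$$
Write $L_m=\Pr(X\le m)$ and $R_m=\Pr(X\ge m)$, and define
$$\delta(X)=\max_{m\in\mathbb Z}\max\bigl\{L_m-\sqrt{L_mL_{m-1}},\ R_m-\sqrt{R_mR_{m+1}}\bigr\}\in[0,1].$$

For a linear instance, costs make sense for all real weight vectors. Let $\mathbf1$ denote the all-ones vector.

**Proposition 6.** Let $X=(X_1,\dots,X_n)$ have independent log-concave coordinates. For every linear instance, with no restriction on $H$,
$$\sqrt{\Pr\bigl(X-\tfrac14\mathbf1\text{ is isolating}\bigr)\,\Pr\bigl(X+\tfrac14\mathbf1\text{ is isolating}\bigr)}\ \ge\ \prod_{i=1}^n\bigl(1-\delta(X_i)\bigr).$$

The real vectors that isolate a given edge form a convex set that is monotone in each coordinate. We will compare the two shifted copies of $X$, on each such set, with a single product measure under which ties never occur.

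A *sign order* $\preceq$ on $\mathbb R^n$ is a product of $n$ orders, each $\le$ or $\ge$. Call nonnegative functions $(g_1,g_2,h_1,h_2)$ on $\mathbb R^n$ *admissible* for $\preceq$ if $g_1,g_2$ are nonincreasing with respect to $\preceq$ and
$$g_1(x)g_2(y)\le h_1(u)h_2(v)\quad\text{whenever }u,v\preceq(x+y)/2.$$

**Lemma 7.** Let $X$ be log-concave and $0<\varepsilon<1/4$. There is a finitely supported measure $\mu$ on $\Lambda_\varepsilon=(\mathbb Z+\varepsilon)\cup(\mathbb Z+\frac12-\varepsilon)$, of total mass $1-\delta(X)$, such that
$$\int g_1\,d\mu\int g_2\,d\mu\le\mathbb Eh_1(X-\tfrac14)\;\mathbb Eh_2(X+\tfrac14)$$
for every quadruple on $\mathbb R$ that is admissible for either $\le$ or $\ge$.

*Proof.* Write $\delta=\delta(X)$, and define
$$A(t)=\sqrt{\Pr(X+\varepsilon\le t)\Pr(X+\tfrac12-\varepsilon\le t)},$$
$$B(t)=\sqrt{\Pr(X+\varepsilon>t)\Pr(X-\tfrac12-\varepsilon>t)}.$$
These are right-continuous step functions with finitely many jumps, all in $\Lambda_\varepsilon$, and $A$ increases from $0$ to $1$. For $m\in\mathbb Z$,
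$$A(t)+B(t)=\begin{cases}\sqrt{L_mL_{m-1}}+R_{m+1},&t=m+\varepsilon,\\[2pt] L_m+\sqrt{R_{m+1}R_{m+2}},&t=m+\frac12-\varepsilon.\end{cases}$$
Since $L_m+R_{m+1}=1$, we have $A+B\ge1-\delta$ everywhere. Define $\mu$ by $\mu((-\infty,t])=\min\{A(t),1-\delta\}$. Then
$$\mu((-\infty,t])\le A(t),\qquad\mu((t,\infty))\le B(t).\tag4$$

Now take an admissible quadruple. Put $\beta=\frac12-\varepsilon$ if the order is $\le$, and $\beta=-\frac12-\varepsilon$ if it is $\ge$.

Let $g$ be $g_1$ or $g_2$. On the finite union of the supports of $\mu$, $X+\varepsilon$ and $X+\beta$, we can write $g=\sum_ka_k1_{J_k}$ with $a_k\ge0$. The $J_k$ have the form $(-\infty,t]$ for the order $\le$, and $(t,\infty)$ for the order $\ge$. By (4) and Cauchy–Schwarz,
$$\int g\,d\mu\le\sum_ka_k\sqrt{\Pr(X+\varepsilon\in J_k)\Pr(X+\beta\in J_k)}\le\sqrt{\mathbb Eg(X+\varepsilon)\,\mathbb Eg(X+\beta)}.\tag5$$

Next let $m,m'\in\mathbb Z$ and $s=m+m'$. Put $u=\lceil s/2\rceil-\frac14$ and $v=\lfloor s/2\rfloor+\frac14$. For either parity of $s$,
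$$\{u,v\}=\{s/2-\tfrac14,\ s/2+\tfrac14\}.$$
The midpoint of $m+\varepsilon$ and $m'+\beta$ is $s/2+\frac14$ for the order $\le$, and $s/2-\frac14$ for the order $\ge$. In both cases admissibility gives
$$g_1(m+\varepsilon)\,g_2(m'+\beta)\le h_1\bigl(\lceil s/2\rceil-\tfrac14\bigr)\,h_2\bigl(\lfloor s/2\rfloor+\tfrac14\bigr).$$
Multiply by (3) and apply the discrete Prékopa–Leindler inequality to obtain
$$\mathbb Eg_1(X+\varepsilon)\,\mathbb Eg_2(X+\beta)\le\mathbb Eh_1(X-\tfrac14)\,\mathbb Eh_2(X+\tfrac14).$$
The same holds with $\varepsilon$ and $\beta$ exchanged. Take the geometric mean of the two inequalities and use (5). ∎

*Proof of Proposition 6.* First choose $\varepsilon_1,\dots,\varepsilon_n\in(0,\frac14)$ so that every point of $\prod_i\Lambda_{\varepsilon_i}$ is isolating. To see that this is possible, note that each such point has coordinates $z_i\pm\varepsilon_i$ with $z\in(\frac12\mathbb Z)^n$. For fixed $z$ and fixed signs, a tie between two distinct edges confines $(\varepsilon_1,\dots,\varepsilon_n)$ to a hyperplane. We need only avoid countably many hyperplanes.

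Let $\mu_i$ be given by Lemma 7 for $X_i$ and $\varepsilon_i$, and let $\mu=\mu_1\otimes\dots\otimes\mu_n$. We claim that, for every sign order and every admissible quadruple on $\mathbb R^n$,
$$\int g_1\,d\mu\int g_2\,d\mu\le\mathbb Eh_1(X-\tfrac14\mathbf1)\,\mathbb Eh_2(X+\tfrac14\mathbf1).\tag6$$
Fix $x,y,u,v\in\mathbb R^{n-1}$ with $u,v\preceq(x+y)/2$. The sections $g_1(x,\cdot)$, $g_2(y,\cdot)$, $h_1(u,\cdot)$, $h_2(v,\cdot)$ are admissible on $\mathbb R$. By Lemma 7, and because integration preserves monotonicity, the four functions
$$\int g_1(\cdot,t)\,d\mu_n(t),\quad\int g_2(\cdot,t)\,d\mu_n(t),\quad\mathbb Eh_1(\cdot,X_n-\tfrac14),\quad\mathbb Eh_2(\cdot,X_n+\tfrac14)$$
are admissible on $\mathbb R^{n-1}$. So (6) follows by induction on $n$.

For $e\in H$, let
$$C_e=\{x\in\mathbb R^n:c_x(e)<c_x(e')\text{ for all }e'\in H\setminus\{e\}\}.$$
This set is convex. It is closed under lowering coordinates in $e$ and raising coordinates outside $e$. Hence four copies of its indicator are admissible for the order that is $\le$ on $e$ and $\ge$ elsewhere. By (6),
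$$\mu(C_e)\le\sqrt{\Pr(X-\tfrac14\mathbf1\in C_e)\,\Pr(X+\tfrac14\mathbf1\in C_e)}.$$
The sets $C_e$ partition the isolating vectors, so $\sum_e\mu(C_e)=\prod_i(1-\delta(X_i))$. Sum over $e$ and apply Cauchy–Schwarz. ∎

*Proof of Theorem 1.* The probabilities
$$q_m=\frac1D\min\Bigl\{2-\frac1m,\ 2-\frac1{M+1-m}\Bigr\}$$
are positive and concave on $[M]$, hence log-concave.

The sequence $q_m/(2m-1)$ is the minimum of two decreasing sequences, so it decreases. The weighted average of its first $m$ terms, with weights $1,3,\dots,2m-1$, is $L_m/m^2$, which therefore also decreases. Thus $\sqrt{L_{m-1}/L_m}\ge1-1/m$ for $m\in[M]$, and
$$L_m-\sqrt{L_mL_{m-1}}=\frac{q_m}{1+\sqrt{L_{m-1}/L_m}}\le\frac{q_m}{2-1/m}\le\frac1D.$$
The left side vanishes for $m\notin[M]$. By symmetry of $q$, we get $\delta(w_i)\le1/D$.

In an equicardinal instance, adding a multiple of $\mathbf1$ changes all costs equally. Both probabilities in Proposition 6 therefore equal $\Pr(w\text{ is isolating})$. This proves the first assertion.

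With weights $nM+w_i$ and $b=0$, an edge of size $r$ costs at most $rnM+rM\le(r+1)nM$, and every larger edge costs more than this. So only edges of minimum size can be optimal, and the first assertion applies to them. ∎

## 3. Optimality

*Proof of Theorem 2.* Split the first $2\lfloor n/2\rfloor$ vertices into pairs. Let $H$ consist of the sets obtained by choosing one vertex from each pair, and let $b(e)=\sum_{i\in e}a_i$. Then $w$ is isolating exactly when $w_i+a_i\ne w_j+a_j$ for every pair $\{i,j\}$.

For i.i.d. weights with law $q$ and $a=0$, this has probability $(1-\sum_mq_m^2)^{\lfloor n/2\rfloor}\le(1-1/M)^{\lfloor n/2\rfloor}$.

For the general bound, fix $w$. Choose the pairing uniformly at random, and choose the $a_i$ independently and uniformly from $\{0,\dots,K-1\}$. Put $N=M+K-1$, and let $p_i\in\mathbb R^N$ be the probability vector of $w_i+a_i$. Then $\langle p_i,p_i\rangle=1/K$, and distinct vertices $i,j$ tie with probability $\langle p_i,p_j\rangle$.

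For any set $S$ of $k\ge2$ vertices, Cauchy–Schwarz gives $\|\sum_{i\in S}p_i\|^2\ge k^2/N$. Hence some $i\in S$ satisfies
$$\frac1{k-1}\sum_{j\in S\setminus\{i\}}\langle p_i,p_j\rangle\ge\frac{k/N-1/K}{k-1}\ge\frac1N-\frac1{K(k-1)}.$$

Expose the pairing one pair at a time. At each step, choose such an $i$ in the set $S$ of unmatched vertices, and reveal its partner $j$ together with $a_i,a_j$. The choice of $i$ depends only on $w$ and $S$. So the conditional probability of no tie at this step is at most $\exp\bigl(-\frac1N+\frac1{K(k-1)}\bigr)$.

Multiplying over $k=2,4,\dots,2\lfloor n/2\rfloor$ gives the stated bound for each fixed $w$. After averaging over $w$, some fixed pairing and offsets satisfy it. ∎

*Proof of Corollary 3.* Theorem 1 gives the lower bound, since $D\sim2M$. For the upper bound, take $K=\lceil M/\sqrt n\,\rceil$ in Theorem 2. Then $K-1=o(M)$ and $(1+\ln n)/K=o(n/M)$. For $b=0$, use $K=1$ or the i.i.d. bound. ∎

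## 4. Arbitrary inclusion-free instances

Let $\mathcal F(w)$ be the family of minimum-cost edges. For a nonempty family $\mathcal F$, let $T(\mathcal F)$ be the set of vertices lying in some but not all of its members. Abbreviate $T(w)=T(\mathcal F(w))$.

The next lemma is a two-sided form of the shifts used by Ta-Shma [T] and by Faber and Harris [FH2].

**Lemma 8.** Let $e\in\mathcal F(w)$ and $R\subseteq[n]$. Suppose $w'\in[M]^n$ is obtained from $w$ by strictly lowering the coordinates in $R\cap e$ and strictly raising those in $R\setminus e$. Then
$$\mathcal F(w')=\{e'\in\mathcal F(w):e'\cap R=e\cap R\}.$$

*Proof.* For each edge $e'$ we have $c_{w'}(e')-c_{w'}(e)\ge c_w(e')-c_w(e)\ge0$. The first inequality is an equality exactly when $e$ and $e'$ agree on $R$. ∎

### Proof of Theorem 4(a)

Let $W=\{2,\dots,M-1\}^n$, and let $\operatorname{ext}(w)$ be the number of coordinates of $w$ equal to $1$ or $M$.

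**Step 1.** We show that
$$\sum_{w\in W}2^{-|T(w)|}\ge(M-\tfrac52)^n.\tag7$$
Fix $S\subseteq[n]$. Given $w\in W$ with $w_i\ge3$ on $S$, choose $e\in\mathcal F(w)$ with $e\cap S$ maximal under inclusion. (A similar choice appears in the zero-weight argument of [FH1].) Lower each coordinate in $e\cap S$ by one, obtaining $w'\in W$.

By Lemma 8 and maximality, every member of $\mathcal F(w')$ meets $S$ in exactly $e\cap S$. So $T(w')\cap S=\emptyset$, and $w$ can be recovered from $w'$. Thus at least $(M-3)^{|S|}(M-2)^{n-|S|}$ vectors $w'\in W$ satisfy $T(w')\cap S=\emptyset$. Averaging over a uniformly random $S$ gives (7).

**Step 2.** Say that $R\subseteq[n]$ *identifies* $e\in\mathcal F$ if no other member of $\mathcal F$ agrees with $e$ on $R$. Let $\tau(e)$ be the least size of such a set.

Every nonempty family satisfies $\sum_{e}2^{-\tau(e)}\ge1$. This is clear for a single set. Otherwise, split the family on a vertex of $T(\mathcal F)$ and use induction: adding that vertex turns an identifying set within either part into one for the whole family.

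If $\mathcal F$ is inclusion-free, then both $T(\mathcal F)\cap e$ and $T(\mathcal F)\setminus e$ identify $e$. So $2\tau(e)\le|T(\mathcal F)|$, and
$$\sum_{e\in\mathcal F}8^{-\tau(e)}\ge2^{-|T(\mathcal F)|}\sum_{e\in\mathcal F}2^{-\tau(e)}\ge2^{-|T(\mathcal F)|}.\tag8$$

**Step 3.** Consider the triples $(w,e,R)$ in which $w\in W$ and $R$ identifies $e$ in $\mathcal F(w)$. Give each the mass $(1/8)^{|R|}(7/8)^{n-|R|}$. Supersets of identifying sets are identifying, so the triples with given $w,e$ have total mass at least $8^{-\tau(e)}$. By (7) and (8), the total mass of all triples is at least $(M-\frac52)^n$.

For each triple, lower $w$ by one on $R\cap e$ and raise it by one on $R\setminus e$. The result $w'\in[M]^n$ isolates $e$, by Lemma 8. Hence $(w',R)$ determines the triple. Moreover, $R$ contains every coordinate at which $w'$ equals $1$ or $M$. So the triples leading to $w'$ have total mass at most $8^{-\operatorname{ext}(w')}$. Therefore
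$$\sum_{w'\text{ isolating}}8^{-\operatorname{ext}(w')}\ge(M-\tfrac52)^n.\tag9$$
Dividing by $\sum_{w\in[M]^n}8^{-\operatorname{ext}(w)}=(M-\frac74)^n$ proves (a). ∎

### Proof of Theorem 4(b)

Let $\ell=\lceil\sqrt M\,\rceil$. For large $M$, the weight distribution is $q_m=\min(d_m,\ell)/Q$, where $Q=\ell(M+1-\ell)$. Put $\sigma(m)=1/d_m$ if $d_m<\ell$, and $\sigma(m)=0$ otherwise. Since $q_m\sigma(m)=1/Q$ when $d_m<\ell$, every $\theta\in[M]$ satisfies
$$q_\theta\le\frac1Q+\sum_{m<\theta}q_m\sigma(m),\qquad q_\theta\le\frac1Q+\sum_{m>\theta}q_m\sigma(m).\tag{10}$$
The sum $\sum_i\sigma(w_i)$ has mean $2n(\ell-1)/Q\to2\phi$ and variance at most $2n(1+\ln\ell)/Q\to0$. It therefore tends to $2\phi$ in $L^1$.

For $i\in T(\mathcal F)$, let $\mathcal F_i^+$ and $\mathcal F_i^-$ be the subfamilies containing and omitting $i$. Let $\psi$ be a function on nonempty inclusion-free families with values in $[0,C]$, where $C$ is a constant. Define
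$$\mathcal A\psi(\mathcal F)=\frac12\sum_{i\in T(\mathcal F)}\bigl(\psi(\mathcal F_i^+)+\psi(\mathcal F_i^-)\bigr).$$

Following the threshold argument of [MVV], condition on all weights except $w_i$. Suppose that $i\in T(w)$ when $w_i=\theta$, and let $\mathcal F$ be the optimal family there. By Lemma 8, the optimal family is $\mathcal F_i^+$ for all $w_i<\theta$ and $\mathcal F_i^-$ for all $w_i>\theta$. In particular, there is at most one such $\theta$.

By (10), the expected contribution of $i$ to $\mathcal A\psi(\mathcal F(w))$ is thus at most $\frac12\mathbb E[\sigma(w_i)\psi(\mathcal F(w))]+C/Q$. Summing over $i$ and using $n/Q\to0$ gives, uniformly over instances,
$$\mathbb E\,\mathcal A\psi(\mathcal F(w))\le\phi\,\mathbb E\,\psi(\mathcal F(w))+o(1).\tag{11}$$

We now choose $\psi$. Let $I_t=\int_0^1(1-u)^t\mathrm e^{\phi u}\,du$. Integration by parts and the inequality $\mathrm e^{\phi u}\ge1+\phi u$ give
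$$tI_{t-1}=1+\phi I_t\ \ (t\ge1),\qquad I_1-I_2\ge\frac16+\frac\phi{12},\qquad I_2-I_3\ge\frac1{12}.$$
An inclusion-free family never has $|T(\mathcal F)|=1$. Set $\psi(\mathcal F)=\psi_{|T(\mathcal F)|}$, where
$$\psi_0=I_1-\frac\phi{24},\qquad\psi_2=I_2-\frac1{12},\qquad\psi_t=I_t\ \ (t\ge3).$$
Then $\psi_0\ge\psi_2\ge\psi_3\ge\dots>0$ and $\psi_0+\psi_2\ge2I_2$.

We claim that $\mathcal A\psi(\mathcal F)\ge1+\phi\psi(\mathcal F)$ whenever $|\mathcal F|\ge2$. Put $t=|T(\mathcal F)|$, and note that $|T(\mathcal F_i^\pm)|\le t-1$.

- If $t=2$, both parts of each split are single sets. So $\mathcal A\psi=2\psi_0=1+\phi\psi_2$.
- If $t=3$, then $|\mathcal F|\le3$ by Sperner's theorem, so one part of each split is a single set. Thus $\mathcal A\psi\ge\frac32(\psi_0+\psi_2)\ge3I_2=1+\phi\psi_3$.
- If $t\ge4$, then $\mathcal A\psi\ge t\psi_{t-1}=1+\phi\psi_t$.

Let $P$ be the isolation probability. Substituting the claim into (11) gives $1-P\le\phi\psi_0P+o(1)$. Finally,
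$$1+\phi\psi_0=I_0-\frac{\phi^2}{24}=\frac{\mathrm e^\phi-1}\phi-\frac{\phi^2}{24},$$
which proves (b). ∎

### Proof of Corollary 5

With $b=0$ and a common objective $f$, the set $Z$ of isolating vectors is determined by $H$ and the signs of the numbers $\sum_ma_mf(m)$, for $a\in\{-n,\dots,n\}^M$. So there are at most $2^{2^n}3^{(2n+1)^M}$ possible sets $Z$.

Put each $w\in[M]^n$ into $\mathcal X$ independently with probability $8^{-\operatorname{ext}(w)}$. By (9) and the Chernoff bound, each $Z$ satisfies
$$|\mathcal X\cap Z|\ge\tfrac12(M-\tfrac52)^n$$
except with probability at most $\exp(-(M-\frac52)^n/8)$. For fixed $M\ge8$, a union bound shows that this holds for all $Z$ simultaneously with probability tending to $1$.

By Markov's inequality, $|\mathcal X|\le2(M-\frac74)^n$ with probability at least $\frac12$. For large $n$, some $\mathcal X$ has both properties, and it satisfies the corollary. ∎
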